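\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\numberwithin{equation}{section}

\newcommand{\M}{\operatorname{M}}
\newcommand{\e}{\operatorname{e}}
\newcommand{\f}{\operatorname{f}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A short proof for round Aztec windows]{A short proof of the product formulas for Aztec rectangles with odd Aztec windows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ciucu proved that an Aztec rectangle with a row of odd Aztec windows of equal height along its axis has a number of domino tilings given by a product formula. His proof shrinks the windows to slits by repeated use of the complementation theorem, and then quotes four earlier enumerations. We give a direct and self-contained proof. When rows of vertices are read as polynomials, the Kasteleyn matrix consists of multiplications by $x+1$ and $x-1$, and one triangular elimination replaces any Aztec rectangle by a single polynomial. This yields Ciucu's theorems together with the four enumerations he quotes. We also shorten the proof of his companion theorem on the torus.
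\end{abstract}

\maketitle

\section{Introduction}

For a graph $G$, let $\M(G)$ be the number of its perfect matchings. If $G$ is the dual graph of a region on the square lattice, this is the number of domino tilings of the region. Elkies, Kuperberg, Larsen and Propp \cite{EKLP} showed that the Aztec diamond of order $n$ satisfies
\begin{equation}
\M(AD_n)=2^{\binom{n+1}{2}}.
\label{eAD}
\end{equation}
No product formula is to be expected once a smaller Aztec diamond is cut out of its center (see Propp's list of problems \cite{ProppList}). Ciucu \cite{Round} discovered that windows shaped like \emph{odd} Aztec rectangles behave much better. His main result \cite[Theorems 3.1--3.4]{Round} gives product formulas for four families of Aztec rectangles with any number of such windows.

The proof in \cite{Round}, which is the only one we know of, has two parts. First the complementation theorem \cite{CT} is applied once for each unit of height of the windows. At each application one follows the motion of the boundaries and adds up the types of the paths of cells, with a separate analysis for windows that reach the outside. This leads to Aztec rectangles with collinear vertices deleted. These are then counted by four formulas due to Ciucu \cite{FT}, Krattenthaler \cite{Kratt}, and Helfgott and Gessel \cite{HG}, whose proofs combine a formula of Mills, Robbins and Rumsey \cite{MRR} with the factorization theorem or with Schur function and determinant identities.

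In this paper we replace both parts by the evaluation of one determinant. We observe that the parts of the graph above, below and between the windows are themselves Aztec rectangles. Lemma \ref{lelim} eliminates each of them from the Kasteleyn matrix at the cost of a power of 2. The determinant that remains does not depend on the height of the windows, and it is a product of two Vandermonde determinants. There is no iteration, and the parities of the parameters play no role in the elimination. We take for granted only Pick's formula, Schur complements, Vandermonde's determinant and \eqref{eAD}, and the last of these also follows from our lemmas.

The determinant method is due to Kasteleyn \cite{Kast} and Percus \cite{Percus}. Closest to our argument is Kuperberg's computation \cite{Kup} of the Smith normal form of the Kasteleyn matrix of the Aztec diamond by binomial changes of basis. Lemma \ref{lelim} adapts that idea to a rectangle inside a larger graph. The determinant with alternating signs at which we arrive is of a kind used for collinear holes by Helfgott \cite[Lemma 7]{Helf}; see also \cite[Lemma 7]{HG} and Tesler's argument mentioned in \cite[Section 1]{Kratt}.

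The graphs are defined in Section 2, and the main result is stated in Section 3. Section 4 states Ciucu's theorem on the torus. The proofs are in Sections 5 and 6, which are independent of each other.

\section{Two families of graphs}

Draw the square grid with its edges diagonal, so that its vertices form horizontal rows, alternately white and black. Number the rows downward, with black row $i$ between white rows $i-1$ and $i$. Label the vertices of each row by the integers, increasing to the right, so that the white vertex $t$ is adjacent to the black vertices $t$ and $t+1$ in both neighboring rows. All graphs in this section are induced subgraphs of the grid.

The \emph{Aztec rectangle} $AR_{h,w}$ consists of the vertices labeled $0,\dotsc,w-1$ in white rows $0,\dotsc,h$ and the vertices labeled $0,\dotsc,w$ in black rows $1,\dotsc,h$. Thus $AR_{n,n}$ is the dual graph of $AD_n$. An \emph{odd Aztec rectangle} $O_{k,l}$ consists of a $(k+1)\times(l+1)$ array of consecutive vertices of one color, together with the $kl$ vertices of the other color between them. It is determined by its corners.

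Fix $s\geq1$ disjoint intervals of integers $[\alpha_1,\beta_1],\dotsc,[\alpha_s,\beta_s]$, listed from left to right, which we call \emph{slits}. Put
\[
a_j=\beta_j-\alpha_j,\qquad a=\sum_{j=1}^s(a_j+1),
\]
and let $0\leq k\leq\min_j a_j$.

\medskip
\noindent\emph{The wide family.} Let $p,q\geq0$, $m=p+q$ and $n=m+a$, and suppose the slits lie in $[0,n-1]$. The graph $W_k$ is obtained from $AR_{m+k,n+k}$ by deleting, for each $j$, the window $O_{k,a_j-k}$ whose corners lie in white rows $p$ and $p+k$ and have labels $\alpha_j+k$ and $\beta_j$ (see Figure \ref{fW}).

\medskip
\noindent\emph{The tall family.} Let $p,q\geq a$, $m=p+q-1$ and $n=m-a$, and suppose the slits lie in $[0,n]$. The graph $H_k$ is obtained from $AR_{m-k,n-k}$ by deleting, for each $j$, the window $O_{k,a_j-k}$ whose corners lie in black rows $p-k$ and $p$ and have labels $\alpha_j$ and $\beta_j-k$. Windows are allowed to touch the outer boundary.

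\medskip
Both graphs have as many white vertices as black ones. The position of the center of each window relative to the center of the rectangle does not depend on $k$. For $k=0$ the windows are just the slits, deleted from one row of $AR_{m,n}$. Let $T=\{t_1<t_2<\cdots\}$ be the set of labels left in that row. It has $p+q$ elements in the wide case and $p+q-2a$ in the tall case. The slits divide $T$ into $s+1$ intervals, possibly empty, which we call \emph{gaps}.

The four families of \cite{Round} are the cases $p-q\in\{0,1\}$, with our labels smaller by one than the labels there. Namely, $W_k$ is the graph of \cite[Theorem 3.1]{Round} for $m$ even and of \cite[Theorem 3.2]{Round} for $m$ odd, while $H_k$ is the graph of \cite[Theorem 3.3]{Round} for $m$ odd and of \cite[Theorem 3.4]{Round} for $m$ even.\footnote{In these cases the condition $p,q\geq a$ is automatic, since the slits fit in $[0,n]$ only if $2a\leq m+1$.} The graphs $W_0$ and $H_0$ are then the ones denoted there by $R$, $R'$, $R''$ and $R'''$.

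\begin{figure}[t]
\[
\setlength{\arraycolsep}{4pt}
\begin{array}{cccccccccccccl}
&\circ&&\circ&&\circ&&\circ&&\circ&&\circ&&\quad\text{upper cap}\\ \hline
\bullet&&\bullet&&\bullet&&\bullet&&\bullet&&\bullet&&\bullet&\quad\text{black row }p\\ \hline
&\circ&&\circ&&\times&&\times&&\circ&&\circ&&\\
\bullet&&\bullet&&\bullet&&\times&&\bullet&&\bullet&&\bullet&\quad\text{strip}\\
&\circ&&\circ&&\times&&\times&&\circ&&\circ&&\\ \hline
\bullet&&\bullet&&\bullet&&\bullet&&\bullet&&\bullet&&\bullet&\quad\text{black row }p+k+1\\ \hline
&\circ&&\circ&&\circ&&\circ&&\circ&&\circ&&\quad\text{lower cap}
\end{array}
\]
\caption{The graph $W_1$ for $p=q=1$ and the single slit $[1,3]$, so that $T=\{0,4\}$. Crosses mark the window, and diagonal neighbors are adjacent. The strip consists of two copies of $AR_{1,2}$.}
\label{fW}
\end{figure}

\section{Aztec rectangles with odd windows}

The following statement contains \cite[Theorems 3.1--3.4]{Round}. It also covers windows along any other row, as in \cite[Remark 2]{Round}.

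\begin{theo}[Ciucu]
\label{tmain}
For $0\leq k\leq\min_j a_j$ we have
\begin{align}
\M(W_k)&=2^{(s+1)\binom{k+1}{2}+km}\,\M(W_0),\label{eW}\\
\M(H_k)&=2^{(s+1)\binom{k+1}{2}-k(m+1)}\,\M(H_0).\label{eH}
\end{align}
\end{theo}

The same calculation evaluates the right hand sides. For $u+v=|T|$, define
\[
D_{u,v}(T)=\left|\det\left[\ \left((-1)^i\binom{t_i}{j}\right)_{0\leq j<u}\ \ \left(\binom{t_i}{j}\right)_{0\leq j<v}\ \right]_{1\leq i\leq u+v}\right|,
\]
and write $\Delta(y_1,y_2,\dotsc)=\prod_{i<j}(y_j-y_i)$.

\begin{theo}
\label{tprod}
We have
\begin{align}
\M(W_0)&=2^{\binom{p+1}{2}+\binom{q+1}{2}}\,D_{p,q}(T),\label{eW0}\\
\M(H_0)&=2^{\binom{p}{2}+\binom{q}{2}}\,
\frac{\prod_{t\in T}\binom nt}{\prod_{j=0}^{q-a-1}\binom nj\,\prod_{j=0}^{p-a-1}\binom nj}\,D_{q-a,p-a}(T).\label{eH0}
\end{align}
Moreover, if $|u-v|\leq1$, then
\begin{equation}
D_{u,v}(T)=2^{\min(u,v)}\,
\frac{\Delta(t_1,t_3,\dotsc)\,\Delta(t_2,t_4,\dotsc)}{\prod_{j=0}^{u-1}j!\,\prod_{j=0}^{v-1}j!}.
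\label{eD}
\end{equation}
\end{theo}

For $p-q\in\{0,1\}$ these are the four product formulas of \cite{FT,Kratt,HG} collected in \cite[Theorem 2.1]{Round}.

\medskip
\noindent\emph{Remark $1$.} For $p=q=8$, $k=2$ and the single slit $[8,12]$, the two theorems give $\M(W_2)=2^{118}(3^2\cdot11^3\cdot13^4\cdot17^2\cdot19)^2$, in agreement with \cite[Figure 1]{Round}.

\section{Odd windows on the torus}

Let $T_{m,n}$ be $AR_{m,n}$ with its opposite sides identified. Call a hole $O$ of shape $O_{k,l}$ white or black according to the color of its corners. Following \cite{Round}, define its \emph{evolved form} $\e(O)$ and its \emph{flank charge} $\f(O)$ as follows. If $O$ is white, $\e(O)$ is the concentric hole $O_{k+1,l-1}$ and $\f(O)=l$. If $O$ is black, $\e(O)$ is the concentric hole $O_{k-1,l+1}$ and $\f(O)=-(l+1)$.

When this produces an index $-1$, $\e(O)$ is a run of \emph{separations} instead. Each vertex of $O$ is then split into two copies, left and right if $O$ is white, upper and lower if $O$ is black, and each copy keeps the two edges on its side.\footnote{If another evolved hole reaches a separated vertex, it removes only the copy on its own side.}

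\begin{theo}[{Ciucu \cite[Theorem 4.2]{Round}}]
\label{ttorus}
Let $O_1,\dotsc,O_r$ be disjoint odd Aztec rectangles in $T_{m,n}$ whose deletion leaves a graph with a perfect matching. Then
\[
\M(T_{m,n}\setminus O_1\cup\cdots\cup O_r)
=2^{\f(O_1)+\cdots+\f(O_r)}\,\M(T_{m,n}\setminus\e(O_1)\cup\cdots\cup\e(O_r)).
\]
\end{theo}

\section{Proof of Theorems \ref{tmain} and \ref{tprod}}

We begin by cutting the graphs into Aztec rectangles. The rows that meet the windows form the \emph{strip}. The windows divide it into $s+1$ \emph{blocks}, one for each gap. Below, $[\gamma,\delta]$ denotes a gap and $g=\delta-\gamma+1\geq0$ its size.

In $W_k$, the block of $[\gamma,\delta]$ is a copy of $AR_{k,g+k}$ with white labels $\gamma,\dotsc,\delta+k$. The rest of the graph consists of the black rows $p$ and $p+k+1$ and two \emph{caps}, an $AR_{p-1,n+k}$ above and an $AR_{q-1,n+k}$ below. (If $p$ or $q$ is 0, the corresponding cap and black row are absent and should be ignored.)

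In $H_k$, the strip lies directly between the caps $AR_{p-k-1,n-k}$ and $AR_{q-k-1,n-k}$. To make the two end blocks look like the others, extend the black rows of the strip to the labels $-k,\dotsc,n$ and its white rows to the labels $-k-1,\dotsc,n$. Call the result $\widehat H_k$. We have attached two copies of $AR_{k,k}$. Each has equally many vertices of the two colors, and only its white vertices have neighbors outside it, so every perfect matching matches it within itself. By \eqref{eAD},
\begin{equation}
\M(\widehat H_k)=2^{k(k+1)}\M(H_k).
\label{eears}
\end{equation}
In $\widehat H_k$, the block of $[\gamma,\delta]$ is a copy of $AR_{k,g+k}$ with the colors interchanged, and its black labels are $\gamma-k,\dotsc,\delta$.

Let $G$ be $W_k$ or $\widehat H_k$. We give each edge the product of two signs. The first sign is $-1$ exactly for the edges from a white vertex to its northeastern neighbor. The second sign is $+1$, except that edges going up from the top row of the block that follows the $j$th window get $(-1)^{(a_1+1)+\cdots+(a_j+1)}$. For $t\in T$, let $\eps_t$ be this sign for the block whose gap contains $t$ (it is $+1$ for the first block). The slits contain $t_i-i+1$ labels smaller than $t_i$, so
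\begin{equation}
\eps_{t_i}=(-1)^{t_i-i+1}.
\label{eeps}
\end{equation}
Let $K$ be the signed adjacency matrix of $G$, with rows indexed by the black vertices and columns by the white ones.

\begin{lem}
\label{lsign}
$\M(G)=|\det K|$.
\end{lem}

\begin{proof}
This is Kasteleyn's argument. Two perfect matchings differ along disjoint cycles, and a cycle $C$ of length $2r$ changes the sign of the permutation by $(-1)^{r-1}$. It therefore suffices to show that the product of the edge signs along such a $C$ is $(-1)^{r-1}$.

Suppose $C$ surrounds $\nu$ vertices of the grid. By Pick's formula it surrounds $\nu+r-1$ unit squares. Each square has exactly one edge with first sign $-1$, so the first signs along $C$ multiply to $(-1)^{\nu+r-1}$.

The surrounded vertices that belong to $G$ are matched among themselves, so their number is even. The others make up whole windows, and the number of vertices of the $j$th window is congruent to $a_j+1$ modulo 2. Now $C$ surrounds this window if and only if it crosses an odd number of times the horizontal ray going right from just above the window's upper right corner. The edges of $G$ that cross this ray are those going up from the blocks to the right of the window. Hence the second signs along $C$ multiply to $(-1)^\nu$.
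\end{proof}

Attach an unknown to each white vertex, and regard the rows of $K$ as linear forms in these unknowns. Let $f_i$ be the sum of the unknowns in white row $i$, the one with label $t$ being multiplied by $x^t$. Put
\[
A=x+1,\qquad B=x-1.
\]
Apart from the second signs, the form of the vertex $t$ in black row $i$ is the coefficient of $x^t$ in
\[
Af_{i-1}-Bf_i.
\]

We use two standard operations on a square system of linear forms. First, we may expand a polynomial in powers of $A$ or $B$ instead of $x$. This is a unitriangular change of unknowns or of forms, so it preserves the determinant. Second, suppose a square submatrix has determinant $\pm c$, with $c>0$. We may \emph{eliminate} its forms, that is, set them equal to zero, solve for its unknowns, and substitute in the remaining forms. The new system is the Schur complement, so the absolute value of the determinant is divided by $c$. We call $c$ the \emph{cost}.

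Let $P_w$ be the space of polynomials of degree less than $w$. The next lemma eliminates a copy of $AR_{h,w}$.\footnote{For $w=h$ nothing is left, and with the sign argument of Lemma \ref{lsign} this proves \eqref{eAD}.}

\begin{lem}
\label{lelim}
Let $w\geq h\geq0$. Suppose the unknowns of a system include the coefficients of $f_0,\dotsc,f_h\in P_w$, and its forms include the coefficients of $Af_{i-1}-Bf_i\in P_{w+1}$ for $1\leq i\leq h$. These forms can be eliminated at cost $2^{\binom{h+1}{2}}$. The effect on the other forms is the substitution
\begin{equation}
f_i=A^iB^{h-i}F\qquad(0\leq i\leq h),
\label{esub}
\end{equation}
where $F\in P_{w-h}$ is a new unknown polynomial.
\end{lem}

\begin{proof}
Write $f_i=\sum_j f_{i,j}A^j$, with $f_{i,j}=0$ unless $0\leq j<w$. Since $B=A-2$, the forms become
\[
f_{i-1,j-1}-f_{i,j-1}+2f_{i,j}\qquad(1\leq i\leq h,\ 0\leq j\leq w).
\]
Keep the unknowns $f_{h,j}$ with $j\geq h$ free. Solve the forms with $j<i$ for $f_{i,j}$, in order of increasing $j$. Then solve those with $j\geq i$ for $f_{i-1,j-1}$, in order of decreasing $i$. Every $f_{i,j}$ that is not free is solved for exactly once, in terms of free and earlier ones. So the submatrix is triangular, with $\binom{h+1}{2}$ diagonal entries equal to 2 and the rest equal to 1.

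Finally, \eqref{esub} makes all these forms vanish and gives $f_h=A^hF$. It is therefore the unique solution whose free unknowns are the coefficients of $F$ in powers of $A$.
\end{proof}

For a sum $F$ of terms indexed by $t\in T$, let $F^\eps$ be the result of multiplying each term by its $\eps_t$.

\begin{proof}[Proof of \eqref{eW} and \eqref{eW0}]
Apply Lemma \ref{lelim} to the two caps and the $s+1$ blocks of $W_k$. The caps give
\[
f_{p-1}=A^{p-1}U,\qquad f_{p+k+1}=B^{q-1}V,
\]
with $U\in P_{n+k+1-p}$ and $V\in P_{n+k+1-q}$. The rows of the block of $[\gamma,\delta]$ lie in $x^\gamma P_{g+k}$, so its new unknown lies in $x^\gamma P_g$. Adding over the blocks, we get
\[
f_p=B^kF,\qquad f_{p+k}=A^kF,\qquad\text{where } F=\sum_{t\in T}F_tx^t.
\]
Only the forms of black rows $p$ and $p+k+1$ remain. They are the coefficients of
\[
A^pU-B^{k+1}F^\eps\qquad\text{and}\qquad A^{k+1}F-B^qV.
\]

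Expand the first polynomial in powers of $A$. The coefficients of $A^j$ with $j\geq p$ eliminate $U$ at cost 1. The other $p$ coefficients are those of $-(A-2)^{k+1}F^\eps$. They arise from the first $p$ coefficients of $F^\eps$ by a triangular matrix with diagonal entries $\pm2^{k+1}$. In the same way, expanding the second polynomial in powers of $B$ eliminates $V$ and leaves the first $q$ coefficients of $F$, with a factor $2^{(k+1)q}$.

The coefficient of $A^j$ in $\eps_{t_i}x^{t_i}$ is $(-1)^{i+j+1}\binom{t_i}{j}$ by \eqref{eeps}, and the coefficient of $B^j$ in $x^{t_i}$ is $\binom{t_i}{j}$. So the last $p+q$ forms have determinant $\pm D_{p,q}(T)$, and
\[
\M(W_k)=2^{\binom p2+\binom q2+(s+1)\binom{k+1}{2}+(k+1)(p+q)}\,D_{p,q}(T).
\]
This gives both \eqref{eW} and \eqref{eW0}.
\end{proof}

\begin{proof}[Proof of \eqref{eH} and \eqref{eH0}]
Lemma \ref{lelim}, applied to the caps of $\widehat H_k$, gives $f_{p-k-1}=A^{p-k-1}U$ and $f_p=B^{q-k-1}V$, with $U\in P_{q-a}$ and $V\in P_{p-a}$. The remaining forms belong to the black vertices of the strip.

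Since the blocks have their colors interchanged, we now transpose the system. Attach an unknown to each black vertex of the strip. For $0\leq i\leq k$, let $\lambda_i$ be the sum of these unknowns in black row $p-i$, the one with label $t$ being multiplied by $x^{-t}$. The bilinear form of our matrix is the constant term of
\[
\lambda_k'A^{p-k}U-\lambda_0B^{q-k}V+\sum_{i=1}^k(A\lambda_{i-1}-B\lambda_i)f_{p-i},
\]
where $\lambda_k'$ is $\lambda_k$ with the part from each block multiplied by the second sign of that block. The forms of the transposed system thus include the coefficients of $A\lambda_{i-1}-B\lambda_i$, and Lemma \ref{lelim} applies to each block. The rows of the block of $[\gamma,\delta]$ lie in $x^{-\delta}P_{g+k}$, so its new unknown lies in $x^{-\delta}P_g$. Adding over the blocks, we get $\lambda_0=B^k\Phi$ and $\lambda_k'=A^k\Phi^\eps$, where $\Phi=\sum_{t\in T}\Phi_tx^{-t}$. What is left is the constant term of
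\[
\Phi^\eps A^pU-\Phi B^qV,
\]
which does not depend on $k$. If $E$ is the absolute value of its determinant, then by \eqref{eears}
\[
2^{k(k+1)}\M(H_k)=2^{\binom{p-k}{2}+\binom{q-k}{2}+(s+1)\binom{k+1}{2}}\,E.
\]
As $\binom{p-k}{2}=\binom p2-kp+\binom{k+1}{2}$ and $p+q=m+1$, this proves \eqref{eH}.

To find $E$, use the basis $x^jA^{n-p-j}$ $(0\leq j<q-a)$ for $U$ and the basis $x^jB^{n-q-j}$ $(0\leq j<p-a)$ for $V$. Both changes of basis are triangular with diagonal entries $\pm1$. The coefficient of $x^t$ in $x^jA^{n-j}$ is
\[
\binom{n-j}{t-j}=\binom nt\binom tj\Big/\binom nj,
\]
and in $x^jB^{n-j}$ it is $(-1)^{n-t}$ times this. Take the factor $(-1)^t\binom nt$ out of row $t$ and the factor $1/\binom nj$ out of each column with index $j$. By \eqref{eeps}, the determinant that remains is $\pm D_{q-a,p-a}(T)$. This proves \eqref{eH0}.
\end{proof}

\begin{proof}[Proof of \eqref{eD}]
Multiplying row $i$ by $(-1)^i$ interchanges $u$ and $v$, so we may assume that $v=u$ or $v=u+1$. For each $j<u$, replace the two columns with index $j$ by their half-sum and half-difference. This divides the determinant by $\pm2^u$. The half-sums vanish in the odd rows and the half-differences in the even rows. The matrix is now block triangular, with diagonal blocks $\big(\binom{t_{2i}}{j}\big)$ of order $u$ and $\big(\binom{t_{2i-1}}{j}\big)$ of order $v$. Since $\binom tj$ is a polynomial in $t$ with leading term $t^j/j!$, Vandermonde's formula finishes the proof.
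\end{proof}

\section{Proof of Theorem \ref{ttorus}}

On the torus we argue locally. The identity \eqref{emu} below is not new. It is the mechanism behind the complementation theorem \cite{Cell,CT} and urban renewal \cite{Shuffle}, and it goes back to \cite{EKLP}. The simplification is that we apply it to all cells, including those inside the holes. The exponent of 2 is then a count of vertices, and we need neither the classification of paths of cells in \cite[Section 6]{Round} nor the disjointness lemma \cite[Lemma 4.1]{Round}.

\begin{proof}[Proof of Theorem \ref{ttorus}]
Let $G=T_{m,n}\setminus O_1\cup\cdots\cup O_r$. A \emph{cell} is a unit square of $T_{m,n}$ whose top and bottom corners are black. Each edge lies in one cell and each vertex in two, and there are as many cells as black vertices. For a set $S$ of corners of a cell, let $b(S)$ be the number of black corners in $S$, and let $\mu(S)$ be the number of matchings of the cell that cover exactly $S$. Then $\mu(S)$ is $1$, $1$ or $2$ when $S$ is empty, an edge or the whole cell, and is 0 otherwise. Hence
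\begin{equation}
\mu(S)=2^{b(S)-1}\mu(S^c).
\label{emu}
\end{equation}

Now $\M(G)$ is the sum of $\prod_c\mu(S_c)$ over the families $(S_c)$ that select each vertex of $G$ in one of its two cells, and each vertex of a hole in neither. For every such family, $\sum_c(b(S_c)-1)=-N$, where $N$ is the number of black vertices in the holes. The complementary families select each vertex of $G$ once and each vertex of a hole twice. So \eqref{emu} gives
\[
\M(G)=2^{-N}\M(G^*),
\]
where $G^*$ is $T_{m,n}$ with every vertex of every hole split into two copies, one for each of its cells.

Call a cell \emph{inner} if its center lies in the closed rectangle spanned by a hole. Two opposite corners of an inner cell are split, so every perfect matching of $G^*$ contains one of the two perfect matchings of that cell. Since $\M(G^*)>0$, the inner cells are disjoint in $G^*$, and we may delete them, collecting a factor 2 for each.

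Consider a white hole $O$ of shape $O_{k,l}$. If $l=0$ it has no inner cells, and its split vertices form $\e(O)$. If $l\geq1$, deleting its inner cells removes the $l$ vertices just above $O$, the $l$ vertices just below, and all copies of vertices of $O$ except the outer copies in its first and last columns. This leaves the hole $\e(O)$. The same holds for a black hole, with rows and columns interchanged.

A white $O_{k,l}$ has $(k+1)l$ inner cells and $kl$ black vertices, while a black one has $k(l+1)$ inner cells and $(k+1)(l+1)$ black vertices. In both cases the difference is $\f(O)$.
\end{proof}

\section{Concluding remarks}

The proof in Section 5 explains the shape of Ciucu's formulas. The factor $2^{(s+1)\binom{k+1}{2}}$ is $\M(AD_k)^{s+1}$, with one Aztec diamond for each gap, and the factor $2^{km}$ in \eqref{eW} is the product of the absolute values of the resultants of $B^k$ with $A^p$ and of $A^k$ with $B^q$. The common height of the windows is what allows the same powers $A^k$ and $B^k$ to be taken out of every block. The two Vandermonde products come from the alternating signs, which record the parity of the number of deleted vertices to the left of each gap.

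\end{document}
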